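\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{pbl}{Open Problem}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\trel}{t_{rel}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\title{The Cost of Parallelising Internal DLA on Finite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In internal diffusion limited aggregation (IDLA) on an $n$-vertex graph, $n$ random walks leave a common origin and each stops at the first vacant vertex it finds. The dispersion time is the length of the longest walk. Rivera, Sauerwald, Stauffer and Sylvester showed that running the walks in parallel, instead of one after another, increases the expected dispersion time by a factor $\cO(\log n)$, and asked whether this factor is bounded.

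We prove that the worst-case factor is $(1+o(1))\log\log n$. The upper bound holds for every connected simple graph and every origin, and a tree attains it. We also disprove the two conjectures made by the same authors, and show that both dispersion times of the two-dimensional grid and torus are $\Theta(n\log^2 n)$.
\end{abstract}

\section{Introduction}

Internal diffusion limited aggregation is a growth model due to Meakin \& Deutch \cite{MD} and Diaconis \& Fulton \cite{DF}. On a connected graph $G$ with $n$ vertices, place $n$ particles at an origin $v$. Each performs a simple random walk and settles for good at the first vacant vertex it visits. In \emph{Sequential-IDLA} a particle waits until its predecessor has settled. In \emph{Parallel-IDLA} every unsettled particle moves in every round, and if several reach a vacant vertex together then one of them settles. The \emph{dispersion times} $\tau^v_{seq}$ and $\tau^v_{par}$ are the largest numbers of steps made by a particle in the two processes. Write $t_{seq}(G)=\max_v\E[\tau^v_{seq}]$ and $t_{par}(G)=\max_v\E[\tau^v_{par}]$.

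These quantities were introduced by Rivera, Sauerwald, Stauffer and Sylvester \cite{RSSS}. Their main theorem states that $\tau^v_{par}$ stochastically dominates $\tau^v_{seq}$ and that
\[
\E[\tau^v_{par}]=\cO\big(\E[\tau^v_{seq}]\cdot\log n\big).
\]
On the complete graph the ratio of the two expectations is about $1.31$. They asked whether $t_{par}=\cO(t_{seq})$ for all graphs \cite[Open Problem 2]{RSSS}.

\subsection{Our Contributions}

We determine the worst-case ratio, including its leading constant. In particular the answer to that question is no.

\begin{theorem}[see Theorems \ref{upper} and \ref{tree}]\label{main}
For every connected $n$-vertex graph and every origin $v$,
\[
\E[\tau^v_{par}]\le\big(\log\log n+\cO(\log\log\log n)\big)\cdot\E[\tau^v_{seq}].
\]
Conversely, there are $n$-vertex trees with $t_{par}\ge\big(\log\log n-\cO(\log\log\log n)\big)\cdot t_{seq}$.
\end{theorem}

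These trees have cover time $t_{cov}=o(t_{par})$, so they also disprove the conjecture $t_{par}\le t_{seq}+t_{cov}$ \cite[Conjecture 7.2]{RSSS}. The upper bound rests on new lower bounds for the sequential process. Let $\trel$ denote the relaxation time.

\begin{theorem}[see Theorem \ref{lower} and Proposition \ref{sublinear}]
For every connected $n$-vertex graph and every origin $v$,
\[
\E[\tau^v_{seq}]=\Omega(\trel\log n)\qquad\text{and}\qquad\E[\tau^v_{seq}]=\Omega(\sqrt n/\log n).
\]
There are connected $n$-vertex graphs with $t_{seq}=\cO(\sqrt n\log^2n)$.
\end{theorem}

Thus the least possible value of $t_{seq}$ is $n^{1/2+o(1)}$, and the conjecture $t_{seq}=\Omega(n)$ \cite[Conjecture 7.1]{RSSS} is false. Our last result solves \cite[Open Problem 1]{RSSS}, where the known bounds were $\Omega(n\log n)$ and $\cO(n\log^2n)$.

\begin{theorem}[see Theorem \ref{grid}]
On the two-dimensional square grid and torus with $n$ vertices, $t_{seq}$ and $t_{par}$ are $\Theta(n\log^2n)$.
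\end{theorem}

\subsection{Techniques Used}

Here is the heuristic behind Theorem \ref{main}. Suppose the last $k$ vacant vertices are hit after an exponential time of mean $\beta_k$. The sequential time is then about $\max_k\beta_k\log k$, and the parallel time is about $\sum_k\beta_k/k$. The ratio is largest when $\beta_k$ is proportional to $1/\log k$, and $\sum_{2\le k\le n}1/(k\log k)\sim\log\log n$.

The obstacle is that the vacant set might be easy to hit from the origin and hard to hit from equilibrium. Our main tool, Lemma \ref{source}, says that the law of the vacant set hardly changes if one particle is started from a spread-out distribution instead of the origin. It holds on every graph and needs no shape theorem. We use it to bound the principal eigenvalue of the walk killed on the vacant set. We then compare Parallel-IDLA with a slower process that releases the particles in batches.

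\subsection{Related Work}

The closest work is \cite{RSSS}, and we know of no later improvement of its comparison theorem. A sum and a maximum like those above appear in its Theorem 5. Both are upper bounds, taken over worst-case sets, so they do not compare the two processes. That paper also proves $t_{seq}=\Omega(t_{mix})$ when the maximum degree is of the order of the average degree.

We use the stack construction and the abelian property of Diaconis \& Fulton \cite{DF}. Letting a walk continue as a ghost goes back to Lawler, Bramson \& Griffeath \cite{LBG}, and stopping particles in order to release them in waves is used by Asselah \& Gaudilli\`ere \cite{AG}. Insensitivity of IDLA to its initial profile was studied on cylinders by Levine \& Silvestri \cite{LS}, and insensitivity to its source on $\mathbb Z$ by Hoffman, Richey \& Son \cite{HRS}. Bristiel \& Salez \cite{BS} study a different statistic of IDLA on finite networks, the number of particles needed to fill a network with a sink.

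\section{Preliminaries}\label{prelim}

The graph $G=(V,E)$ is simple and connected, $n=|V|$ is large, and $d(x)$ is the degree of $x$. Logarithms are natural and implied constants are absolute. We fix the origin $v$ and put
\[
T=\E[\tau^v_{seq}]\ge1 .
\]
Let $(X_t)$ be the simple random walk, with transition matrix $P$ and stationary distribution $\pi$. Norms and inner products are those of $L^2(\pi)$. The eigenvalues of $I-P$ are $0=\gamma_1<\gamma_2\le\dots\le\gamma_n$, and $\trel=1/\gamma_2$. For a measure $\mu$ we write $|\mu|$ for its mass and $\mu(f)=\sum_x\mu(x)f(x)$. Expected hitting times are $t_{hit}(x,y)$, with maximum $t_{hit}$, and $\mathcal R$ is effective resistance. The commute time identity $t_{hit}(x,y)+t_{hit}(y,x)=2|E|\mathcal R(x,y)$ \cite{LP} gives $t_{hit}\le n^3$.

For $\emptyset\ne S\subseteq V$ let $\tau_S=\min\{t\ge0:X_t\in S\}$ and define
\[
H_S(x,y)=\Pb_x[X_{\tau_S}=y],\qquad Q_t(\mu,S)=\Pb_\mu[\tau_S>t],\qquad q_\mu(S,\eta)=\min\{t\ge0:Q_t(\mu,S)\le\eta\}.
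\]
A vertex in place of $\mu$ stands for its point mass. By Markov's inequality, $q_\mu(S,\eta)\le n^4$ if $\eta\ge1/n$. Let $P_S$ be $P$ with the rows and columns of $S$ set to zero, and put
\[
\lambda(S)=1-\|P_S\|,\qquad\beta(S)=1/\lambda(S).
\]
For $S\ne V$, the Perron--Frobenius theorem gives
\begin{equation}\label{var}
\lambda(S)=\min\big\{\langle f,(I-P)f\rangle:\ \|f\|=1,\ f=0\text{ on }S\big\},
\end{equation}
and $\beta(S)$ is the mean of $\tau_S$ from a quasi-stationary distribution. So $\beta(S)\le n^3$, and $\beta(S)$ does not decrease when $S$ shrinks.

\paragraph{Vacant sets.}
Let $V=S_n\supset S_{n-1}\supset\dots\supset S_0=\emptyset$ be the successive vacant sets of Sequential-IDLA, so $|S_k|=k$. Particle $k$ is the one that settles at the vertex $x_k\in S_k\setminus S_{k-1}$. Given $\F_k=\sigma(S_n,\dots,S_k)$, the law of $x_k$ is $h_k:=H_{S_k}(v,\cdot)$. Each of the last $k$ particles must reach $S_k$, so
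\begin{equation}\label{dom}
\text{given $\F_k$, $\tau^v_{seq}$ dominates the maximum of $k$ independent copies of $\tau_{S_k}$ from $v$.}
\end{equation}
This maximum is at least $q_v(S_k,1/k)$ with probability at least $1-(1-1/k)^k\ge1/2$. Hence
\begin{equation}\label{quant}
\E[q_v(S_k,1/k)]\le2T .
\end{equation}

\paragraph{Schedules.}
Following \cite{DF}, give each vertex a stack of independent uniformly chosen neighbours, and send the $i$-th departure from a vertex to the $i$-th entry of its stack. In each round a \emph{schedule} moves some of the particles by one step each. It never empties a vertex and never looks at unused entries. It has \emph{finished} when no vertex holds two particles. Parallel-IDLA is the schedule that moves as many particles as possible.

\begin{lem}\label{abelian}
Fix the stacks and the initial positions of the particles. If some schedule finishes within $t$ rounds, then so does the parallel one. The two make the same number of departures from each vertex and end with the same occupied set.
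\end{lem}
\begin{proof}
For $u:V\to\mathbb Z_{\ge0}$, let $I_u(x)$ be the initial number of particles at $x$ plus the number of arrivals at $x$ produced by the first $u(y)$ entries of each stack $y$. The map $\Phi(u)=(I_u-1)^+$ is monotone. Let $u_t$ and $u'_t$ count the departures in the first $t$ rounds of the parallel and the given schedule. Then $u_{t+1}=\Phi(u_t)$ and $u'_{t+1}\le\Phi(u'_t)$, and a schedule has finished exactly when its count is a fixed point of $\Phi$. By induction $u'_t\le u_t\le w$ for every fixed point $w$. If $u'_t$ is a fixed point, then $u_t=u'_t$.
\end{proof}

We use Freedman's inequality \cite{Fr} in the following form. If $\xi_i\in[0,b]$ is an adapted sequence whose conditional means $\bar\xi_i$ satisfy $\sum_i\bar\xi_i\le a$ almost surely, then for $y>0$,
\begin{equation}\label{freedman}
\Pb\Big[\sum_i(\xi_i-\bar\xi_i)\ge y\Big]\le\exp\Big(-\frac{y^2}{2b(a+y)}\Big).
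\end{equation}

\paragraph{Road Map.}
Section \ref{bounds} bounds the sequential time from below, and Section \ref{coupling} deduces the upper bound in Theorem \ref{main}. Section \ref{networks} treats grids and tori. Section \ref{counter}, which uses only the present section, contains the examples. Four estimates about a single walk are proved in Appendix \ref{app}.

\section{General Bounds}\label{bounds}

This section proves the following theorem. Part (iii) is responsible for the constant $1$ in Theorem \ref{main}.

\begin{thm}\label{lower}
For every connected $n$-vertex graph and every origin:
\begin{enumerate}[(i)]
\item $T=\Omega(\sqrt n/\log n)$;
\item $T=\Omega(\trel\log n)$;
\item with $c=2^{-13}$, for all $1\le k\le n$,
\[
\E[\beta(S_k)]\le\frac{T}{\log(1+ck)}+\cO\Big(\frac T{\log n}\Big).
\]
\end{enumerate}
\end{thm}

\subsection{A Polynomial Lower Bound}

Call $A_k(x)=\sum_{j\le k}h_j(x)$ the \emph{exposure} of $x\in S_k$. Few vertices are filled after only a small exposure. Precisely, let $w$ be an $\F_k$-measurable measure on $S_k$ with $|w|\le1$ and $\max w\le b$. Then for $\delta>0$,
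\begin{equation}\label{exposure}
\Pb\big[w(\{x:A_k(x)<\delta\})>2\delta\big]\le e^{-\delta/(4b)}.
\end{equation}
Indeed, the measure in question is the sum over $j\le k$ of $\xi_j=w(x_j)\one\{\sum_{i=j}^kh_i(x_j)<\delta\}$. The conditional means add up to $\sum_xw(x)\sum_{j\le k}h_j(x)\one\{\sum_{i=j}^kh_i(x)<\delta\}\le\delta$, so \eqref{freedman} applies with $a=y=\delta$.

A probability measure $\rho$ is \emph{$r$-spread} if
\[
\sum_x\Big(\rho(x)-\frac2{\delta r}\Big)^+\le2\delta\qquad\text{for all }\delta\in[1/r,1].
\]
A function $\phi:V\to[0,1]$ is \emph{$S$-excessive} if $\phi=0$ on $S$ and $P_S\phi\le\phi$. For every $a>0$ and $t\ge0$, the function $\min\{1,aQ_t(\cdot,S)\}$ is $S$-excessive. The next lemma transfers lower bounds on such functions from a spread measure to the origin.

\begin{lem}\label{transfer}
Let $\rho$ be an $\F_k$-measurable $r$-spread measure on $S_k$, and let $\delta\in[1/r,1]$. With probability at least $1-e^{-\delta^2r/8}$, for every $1\le k'\le k$ and every $S_{k'}$-excessive $\phi$,
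\[
\rho(\phi)\le4\delta+\frac{2k}{\delta^2r}\,\phi(v).
\]
\end{lem}
\begin{proof}
Optional stopping gives $h_j(\phi)\le\phi(v)$ for $j>k'$, while $h_j(\phi)=0$ for $j\le k'$. Thus $\sum_xA_k(x)\phi(x)\le k\phi(v)$. Put $b=2/(\delta r)$ and $w=\min\{\rho,b\}$. Outside the event in \eqref{exposure},
\[
\rho(\phi)\le2\delta+w(\phi)\le4\delta+\frac b\delta\sum_xA_k(x)\phi(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(i)]
Put $\kappa(z)=\sum_{x\sim z}1/d(x)$. We first show that the last vacant vertex $x_1$ has $\kappa(x_1)\le64\log^2n$ with probability $1-o(1)$.

Fix $z$ with $\kappa=\kappa(z)>64\log^2n$. Let $a=1/(8\log n)$ and
\[
\xi_k=d(x_k)^{-1}\one\{x_k\sim z,\ h_k(x_k)<a/k\}.
\]
The conditional means add up to at most $\sum_ka\kappa/k\le\kappa/4$. By \eqref{freedman}, $\sum_k\xi_k<\kappa/2$ except with probability $e^{-\kappa/16}$. Suppose this holds and $z=x_1$. For $j<k$, the expected number of visits to $x_k$ before $\tau_{S_j}$ by a walk from $v$ is at least $h_k(x_k)$. Splitting according to the last step gives $h_j(z)\ge\sum_{k>j:\,x_k\sim z}h_k(x_k)/d(x_k)$. Therefore
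\[
A_n(z)\ge\sum_{k:\,x_k\sim z}\frac{(k-1)h_k(x_k)}{d(x_k)}\ge\frac a2\cdot\frac\kappa2>2\log n .
\]
On the other hand, $\one\{z\in S_j\}\exp(\sum_{i>j}h_i(z))$ is a supermartingale as $j$ decreases from $n$, because $(1-h)e^h\le1$. Its maximum is at least $e^{A_n(z)-1}$, so $\Pb[A_n(z)>2\log n]\le e/n^2$. A union bound over $z$ proves the claim.

Let $u$ be uniform on $V$ and let $p_s=uP^s$. As $u\le d/n$ and the measure $d$ is invariant, $p_s\le d/n$. By Cauchy--Schwarz,
\[
p_{s+1}(z)=\sum_{x\sim z}\frac{p_s(x)}{d(x)}\le\sum_{x\sim z}\sqrt{\frac{p_s(x)}{n\,d(x)}}\le\sqrt{\frac{\kappa(z)}n}.
\]
So for $t=\lfloor\sqrt n/(32\log n)\rfloor$ we have $Q_t(u,S_1)\ge1/2$ with probability $1-o(1)$. Lemma \ref{transfer}, with $\rho=u$, $r=k=n$ and $\delta=1/16$, gives $Q_t(v,S_1)\ge2^{-11}$ with probability $1-o(1)$. Hence $T=\Omega(t)$.
\end{proof}

\subsection{Changing the Source}

From now on let
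\[
\eps=n^{-1/64},\qquad m=\lfloor n^{1/300}\rfloor,\qquad r=m^4,
\]
so that $\eps r=o(1)$. A deterministic probability measure $\mu$ is \emph{diffuse} if $\max\mu\le\eps^4$. For a measure $\nu$ and a function $F$ of sets, put
\[
K_\nu F(S)=\sum_{z\in S}\nu H_S(z)\,F(S\setminus\{z\}).
\]
This describes settling one particle whose starting point has law $\nu$.

\begin{lem}\label{source}
Let $\mu$ be diffuse. There are probability measures $\nu_S$, indexed by the nonempty sets $S\subseteq V$, such that:
\begin{enumerate}[(a)]
\item $\sum_{x\notin S}(\mu(x)-\nu_S(x))^+\le\eps$;
\item for every $1\le k\le n$ and every function $F\ge0$ on sets of size $k-1$,
\[
\E\big[K_{\nu_{S_k}}F(S_k)\big]\le(1+\eps)\,\E[F(S_{k-1})]+n^{-20}\max F .
\]
\end{enumerate}
\end{lem}
\begin{proof}
Fix $k$ and let $\delta=\eps/3$. We distribute the mass $\mu(x)$ over the first $\delta$ units of exposure of $x$. For $j\ge k$ define the $\F_j$-measurable measure
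\[
a_j(x)=\frac{\mu(x)}\delta\Big(\min\Big\{\delta,\sum_{i\ge j}h_i(x)\Big\}-\min\Big\{\delta,\sum_{i>j}h_i(x)\Big\}\Big),
\]
and let $a=\sum_{j\ge k}a_j\le\mu$. The variable $\xi_j=a_j(x_j)/h_j(x_j)$ lies in $[0,\mu(x_j)/\delta]$ and has conditional mean $|a_j|$. Put $M=\sum_{j\ge k}(\xi_j-|a_j|)$. Then $M\le1/\delta$, and $\Pb[M>\eps]\le e^{-1/(12\eps)}$ by \eqref{freedman}.

A particle that settles at $x\in S_j$ has the same effect as a particle started at $x$. By Lemma \ref{abelian}, that particle may be exchanged with the next $j-k$ particles from $v$. Hence
\[
\E[F(S_{k-1})\mid\F_j,\,x_j=x]=\E[K_xF(S_k)\mid\F_j].
\]
Multiplying by $a_j(x)$ and summing over $x$ gives $\E[\xi_jF(S_{k-1})]=\E[K_{a_j}F(S_k)]$. Since $a$ is $\F_k$-measurable, also $\E[(1-|a|)F(S_{k-1})]=\E[(1-|a|)K_vF(S_k)]$. Adding these identities,
\[
\E[(1+M)F(S_{k-1})]=\E\big[K_{\nu_{S_k}}F(S_k)\big],\qquad\text{where }\nu_S=\E\big[a+(1-|a|)\one_v\mid S_k=S\big].
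\]
This gives (b), with an error $n^{-\omega(1)}\max F$.

If $x\notin S_k$ and $A_n(x)\ge\delta$, then $a(x)=\mu(x)$. So by \eqref{exposure}, $(\mu-a)(V\setminus S_k)\le2\delta$ except with probability $n^{-\omega(1)}$. By Markov's inequality, (a) holds for $S=S_k$ except with probability $n^{-\omega(1)}$. Redefine $\nu_S=\mu$ whenever (a) fails or $\Pb[S_k=S]=0$. This changes the left side of (b) by at most $n^{-\omega(1)}\max F$.
\end{proof}

\begin{cor}\label{harmonic}
If $\mu$ is diffuse and $\psi:V\to[0,1]$ is deterministic, then
\[
\big|\E[\mu H_{S_k}\psi]-\E[h_k(\psi)]\big|\le4\eps k .
\]
\end{cor}
\begin{proof}
Part (b) with $F(S)=\sum_{x\in S}\psi(x)$ gives $\E[h_k(\psi)]-\E[\nu_{S_k}H_{S_k}\psi]\le2\eps k$. Replacing $\psi$ by $1-\psi$ bounds the opposite difference. By (a), the total variation distance between $\mu$ and $\nu_{S_k}$ is at most $\eps+k\eps^4\le2\eps k$.
\end{proof}

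A walk from $\mu$ may always enter the vacant set at the same vertex. However, $r$ extra particles must settle at $r$ different vertices, and by Lemma \ref{source} adding them costs little.

\begin{lem}\label{spread}
Let $\mu$ be diffuse, let $r<k\le n$, and let $F\ge0$ be a function on sets of size $k-r$. Depending only on $S_k$, one can choose a set $S'\subset S_k$ of size $k-r$, and a randomised stopping time $\sigma\le\tau_{S'}$ for an independent walk $X$ from $\mu$, such that:
\begin{enumerate}[(a)]
\item given $S_k$, the law of $X_\sigma$ is an $r$-spread measure on $S_k$;
\item $\E[F(S')]\le3\,\E[F(S_{k-r})]+n^{-10}\max F$.
\end{enumerate}
\end{lem}
\begin{proof}
Run an auxiliary chain $S_k=S^0\supset S^1\supset\dots\supset S^r$, in which the vertex removed from $S^i$ has law $g_i=\nu_{S^i}H_{S^i}$. Applying Lemma \ref{source}(b) $r$ times gives
\[
\E[F(S^r)]\le(1+\eps)^r\big(\E[F(S_{k-r})]+rn^{-20}\max F\big).
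\]
Let $g=\sum_{i<r}g_i$. A vertex is removed at most once, so $\E[\sum_{j\ge i}g_j(x)\mid S^i]\le1$. Thus
\[
\E\Big[\sum_xg(x)^2\,\Big|\,S_k\Big]\le2\,\E\Big[\sum_{i<r}\sum_xg_i(x)\sum_{j\ge i}g_j(x)\,\Big|\,S_k\Big]\le2r .
\]
So $\sum_xg(x)^2\le4r$ with conditional probability at least $1/2$. Among the realisations with this property fix one that minimises $F(S^r)$, and call its last set $S'$. Then $F(S')\le2\E[F(S^r)\mid S_k]$, which gives (b).

Along this realisation let $\sigma=\tau_{S^i}$, where $i$ is uniform in $\{0,\dots,r-1\}$. By Lemma \ref{source}(a), $\mu\le\mu\one_{S^i}+\nu_{S^i}+e_i$ for a measure $e_i$ of mass at most $\eps$. So the law $\rho$ of $X_\sigma$ satisfies $\rho\le\mu+g/r+e$ for a measure $e$ of mass at most $\eps$. Now $\max\mu\le\eps\le1/r$ and $(y-1/\delta)^+\le\delta y^2/4$. For $\delta\in[1/r,1]$ we get
\[
\sum_x\Big(\rho(x)-\frac2{\delta r}\Big)^+\le\eps+\frac1r\sum_x\Big(g(x)-\frac1\delta\Big)^+\le2\delta.\qedhere
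\]
\end{proof}

\begin{pro}\label{diffuse}
If $\mu$ is diffuse, then $\E[q_\mu(S_r,m^{-1/2})]=\cO(T)$.
\end{pro}
\begin{proof}
Let $r\le k\le\lceil n/2\rceil$, $k/m\le k'\le k$ and $\eta\ge1/n$. Apply Lemma \ref{spread} to $S_{k+r}$ with $F=q_\mu(\cdot,\eta)$, and let $\rho$ be the law of $X_\sigma$. Put $s=q_\mu(S',\eta)$ and $t=q_v(S_{k'},1/k')$. By Lemma \ref{transfer} with $\delta=1/m$, except with probability $e^{-m^2/8}$,
\[
Q_t(\rho,S_{k'})\le\frac4m+\frac{2(k+r)}{m^2k'}\le\frac8m .
\]
The strong Markov property at $\sigma$ gives $Q_{s+t}(\mu,S_{k'})\le Q_s(\mu,S')+Q_t(\rho,S_{k'})\le\eta+8/m$. All these quantiles are at most $n^4$, so \eqref{quant} yields
\begin{equation}\label{rec}
\E[q_\mu(S_{k'},\eta+8/m)]\le3\,\E[q_\mu(S_k,\eta)]+2T+1 .
\end{equation}
The measure $\mu$ is itself $r$-spread on $S_n$. So the same use of Lemma \ref{transfer} gives the starting estimate $\E[q_\mu(S_{\lceil n/2\rceil},8/m)]\le2T+1$. Iterate \eqref{rec} with $k'=\max\{r,\lceil k/m\rceil\}$. We reach $k'=r$ in at most $301$ steps, and $8\cdot302/m\le m^{-1/2}$.
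\end{proof}

\subsection{Bounds in Terms of Eigenvalues}

Write $\pi_B$ for $\pi$ conditioned on $B$, and $\vol(B)=\sum_{x\in B}d(x)$.

\begin{proof}[Proof of Theorem \ref{lower}(ii)]
By (i) we may assume $\trel\ge n^{1/3}$. Let $s$ be the largest odd integer not exceeding $10^{-4}\trel$. Take the partition $V=B_1\cup B_2$ and the functions $p_i$ of Lemma \ref{cut}. By Lemma \ref{smooth}, a walk $X$ from $\pi_{B_i}$ has a stopping time $\sigma_0\le1$ at which its law $\mu_i$ satisfies $\max\mu_i\le2s^{-1/4}$. So $\mu_i$ is diffuse.

Let $\psi_i(x)=\frac1s\sum_{t=1}^s\Pb_x[X_t\notin B_i]$. Since $\psi_1+\psi_2=1$, Corollary \ref{harmonic} gives
\begin{equation}\label{two}
\E[\mu_1H_{S_r}\psi_1]+\E[\mu_2H_{S_r}\psi_2]\ge1-o(1).
\end{equation}
For a fixed set $S$ put $z_i(S)=\langle\one_{B_i},P_S^{s-1}\one_{B_i}\rangle/\pi(B_i)\in[0,1]$. Let $\tau$ be the first visit of $X$ to $S$ at or after $\sigma_0$. Splitting on whether $\tau\le s$,
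\[
\mu_iH_S\psi_i=\E[\psi_i(X_\tau)]\le\frac1s\sum_{t=1}^{2s}p_i(t)+\Pb[X_1,\dots,X_s\notin S].
\]
The law of $X_1$ is at most $\pi/\pi(B_i)$, so the last probability is at most $p_i(1)+p_i(s)+z_i(S)$. Hence $\mu_iH_S\psi_i\le0.07+z_i(S)$. By \eqref{two}, some $i$ has $\E[z_i(S_r)]\ge0.4$, and so $z_i(S_r)\ge1/5$ with probability at least $1/5$.

As $s-1$ is even, $P_{S_r}^{s-1}$ is positive semidefinite. On this event, Jensen's inequality for its spectral measure gives, for all $j\ge1$,
\[
Q_{j(s-1)-1}(\mu_i,S_r)\ge Q_{j(s-1)}(\pi_{B_i},S_r)\ge z_i(S_r)^j\ge5^{-j}.
\]
So $q_{\mu_i}(S_r,m^{-1/2})=\Omega(s\log n)$ with probability at least $1/5$. Now apply Proposition \ref{diffuse}.
\end{proof}

Let $\mu_*$ be the measure of Lemma \ref{smooth} for $B=V$. It is diffuse, it is the law of a stationary walk at a stopping time $\sigma_0\le1$, and therefore $\mu_*\le2\pi$.

\begin{proof}[Proof of Theorem \ref{lower}(iii)]
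If $\beta(S)\ge4\trel+2$, then by Lemma \ref{tails}(a),
\[
Q_t(\mu_*,S)\ge Q_{t+1}(\pi,S)\ge\tfrac12e^{-2(t+1)/\beta(S)},
\]
so $\beta(S)=\cO\big((q_{\mu_*}(S,m^{-1/2})+1)/\log n\big)$. By (i) and (ii), $\trel+1=\cO(T/\log n)$. Proposition \ref{diffuse} now gives $\E[\beta(S_r)]=\cO(T/\log n)$. By monotonicity this settles all $k\ge r$.

Let $k<r$. Apply Lemma \ref{spread} to $S_{2r}$ with $\mu=\mu_*$ and $F=\beta$, and let $\rho$ be the resulting $r$-spread measure. Then
\[
Z:=\beta(S')+\trel+1\qquad\text{satisfies}\qquad\E[Z]=\cO(T/\log n).
\]
Assume the conclusion of Lemma \ref{transfer} for $\rho$ with $\delta=1/16$, which fails with probability $n^{-\omega(1)}$. Write $S=S_k$ and $\lambda=\lambda(S)$. We claim that if $\beta(S)\ge100Z$, then
\begin{equation}\label{exptail}
Q_t(v,S)\ge c(1-\lambda)^t\qquad\text{for all }t\ge0 .
\end{equation}

Let $\phi=\min\{1,2(1-\lambda)^{-t}Q_t(\cdot,S)\}$. By Lemma \ref{tails}(b), $\pi(\phi)\ge0.84$. Take a stationary walk, run it to $\sigma_0$, and then apply the stopping rule of Lemma \ref{spread}. This gives a stopping time $\sigma$ with $X_\sigma\sim\rho$. For $s=\lceil4Z\rceil\le5Z$, Lemma \ref{tails}(a) gives
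\[
\Pb_\pi[\sigma>s]\le2Q_{s-1}(\pi,S')\le2e^{-4}<0.04,\qquad\Pb_\pi[\tau_S\le s]\le\frac{s+2\trel}{\beta(S)}\le0.07 .
\]
Since $\phi$ is $S$-excessive,
\[
\rho(\phi)\ge\E_\pi[\phi(X_s);\ \sigma\le s<\tau_S]\ge0.84-0.04-0.07>\tfrac12 .
\]
Lemma \ref{transfer} says that $\rho(\phi)\le\frac14+2^{10}\phi(v)$. So $\phi(v)\ge2^{-12}$, which proves \eqref{exptail}.

By \eqref{dom}, \eqref{exptail} and the inequality $1-(1-y)^k\ge ky/(1+ky)$,
\[
\E[\tau^v_{seq}\mid\F_k]\ge\int_0^\infty\frac{ck(1-\lambda)^t}{1+ck(1-\lambda)^t}\,dt=\frac{\log(1+ck)}{-\log(1-\lambda)}\ge(\beta(S)-1)\log(1+ck).
\]
Thus, except with probability $n^{-\omega(1)}$,
\[
\beta(S_k)\le100Z+1+\frac{\E[\tau^v_{seq}\mid\F_k]}{\log(1+ck)}.
\]
Take expectations, using $\beta\le n^3$ on the exceptional event.
\end{proof}

\section{Comparing the Two Processes}\label{coupling}

Let $\ell=\log\log n$.

\begin{thm}\label{upper}
For every connected $n$-vertex graph and every origin, $\E[\tau^v_{par}]\le(\ell+\cO(\log\ell))\,T$.
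\end{thm}

By Lemma \ref{abelian} it suffices to find one schedule that finishes this fast. We keep some particles \emph{dormant}: they do not move, and they do not count as occupying their vertex. A particle woken at a vacant vertex settles there. Particles will only ever leave vertices that hold a settled particle, so the result is a schedule in the sense of Section \ref{prelim}.

\subsection{Releasing Particles in Batches}

Let $\tilde P=(I+P)/2$, and let $s(x)$ be the least $s$ with $\|\tilde P^s(x,\cdot)/\pi\|\le2$. This norm is nonincreasing in $s$.

\begin{lem}\label{batches}
Let $k_0>k_1>\dots>k_J\ge1$. Suppose that $k_0$ vertices are vacant, and that $k_0-k_J$ dormant particles, listed in some order, sit at given vertices $y$ with $s(y)\le s$. Let $D_k$ be the vacant set of size $k$ obtained by settling them one at a time in that order. Then some schedule settles them all in an expected number of rounds at most
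\[
J(s+1)+\sum_{j=1}^J\log\frac{k_{j-1}}{k_j}\cdot\E[\beta(D_{k_j})]+\big(2+\log(Jk_J)\big)\,\E[\beta(D_{k_J})].
\]
\end{lem}
\begin{proof}
Put $a_j=\log(k_{j-1}/k_j)$ for $j<J$, and $a_J=\log(Jk_{J-1})$. Woken particles always settle at the first vacant vertex they visit, with ties broken by the given order. Stage $j=1,\dots,J$ has two parts.
\begin{itemize}
\item Wake the next $k_{j-1}-k_j$ particles and let them make $s$ lazy steps, while all others wait.
\item Then run \emph{main rounds}, in which every woken unsettled particle makes a simple random walk step. The \emph{charge} of a main round is $\lambda(U)$, where $U$ is the vacant set after it. The stage ends once its charges total at least $a_j$. Rounds are counted even if no particle is left to move.
\end{itemize}
After stage $J$, run extra main rounds until every particle has settled.

If at the end of stage $j$ we let all woken particles settle, the vacant set $D$ would have the law of $D_{k_j}$, by Lemma \ref{abelian}. Every charge in the stage is at least $\lambda(D)$. So the expected length of stage $j$ is at most $s+1+a_j\E[\beta(D_{k_j})]$. It remains to show that the expected number of extra rounds is at most $2\E[\beta(D_{k_J})]$.

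For this, generate the schedule from independent trajectories, one for each particle. Fix a particle $i$ woken in stage $j$, and condition on the process run without $i$. The two processes agree for as long as $i$ is unsettled. Let $U_1\supseteq U_2\supseteq\cdots$ be the vacant sets after the main rounds of the process without $i$, from stage $j$ on, and let $U_\infty$ be its final vacant set. The trajectory of $i$ is independent of these sets, and after the lazy steps its position has a density $f$ with $\|f\|\le2$.

If $i$ is unsettled after the $t$-th of these main rounds, then it was outside $U_t$ both before and after that round. So the conditional probability of this event is at most
\[
\langle f,P_{U_1}\cdots P_{U_t}\one\rangle\le2\prod_{t'\le t}\big(1-\lambda(U_{t'})\big).
\]
The charges in stages $j,\dots,J$ total at least $\log(Jk_{j-1})$. Hence the expected number of extra rounds in which $i$ moves is at most
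\[
\frac2{Jk_{j-1}}\,\E\Big[\sum_{t\ge0}(1-\lambda(U_\infty))^t\Big]=\frac{2\,\E[\beta(U_\infty)]}{Jk_{j-1}}\le\frac{2\,\E[\beta(D_{k_J})]}{Jk_{j-1}}.
\]
The last inequality holds because settling $i$ at the very end turns $U_\infty$ into a subset with the law of $D_{k_J}$. Stage $j$ wakes fewer than $k_{j-1}$ particles, so summing over $i$ completes the proof.
\end{proof}

By Lemma \ref{mixing}, the bound $\beta\le n^3$ and Theorem \ref{lower}(ii), every vertex has $s(x)=\cO(T)$. To get the right constant we need many stages, and cannot afford $\cO(T)$ for each. The next lemma shows that walks mix much faster from the last vacant vertices. Put
\[
k_*=\big\lceil\exp(\ell^{-2}\log n)\big\rceil .
\]

\begin{lem}\label{warm}
$\E[\max_{x\in S_{k_*}}s(x)]=\cO(T/\ell^2)$.
\end{lem}
\begin{proof}
Let $W=\{x:\beta(\{x\})>k_*^6T\}$. For $x\notin W$, Lemma \ref{mixing} and Theorem \ref{lower}(i),(ii) give
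\[
s(x)\le\big\lceil T/\log n+2\trel\log(k_*^6\log n)\big\rceil=\cO(T/\ell^2).
\]
Let $t=\lceil k_*^3T\rceil$ and $1\le j\le k_*$. By $\mu_*\le2\pi$ and Lemma \ref{tails}(a),
\[
\mu_*H_{S_j}(W)\le2Q_t(\pi,S_j)+2\sum_{x\in S_j\cap W}\Pb_\pi[\tau_{\{x\}}\le t]\le\frac{2\beta(S_j)}t+\frac{2k_*(t+2\trel)}{k_*^6T}.
\]
By Theorem \ref{lower}, the right side has expectation $\cO(k_*^{-2})$. Corollary \ref{harmonic} and $k_*=n^{o(1)}$ now give
\[
\E|S_{k_*}\cap W|=\sum_{j\le k_*}\E[h_j(W)]=\cO(1/k_*+\eps k_*^2)=\cO(1/k_*).
\]
So the event that $S_{k_*}$ meets $W$ contributes $\cO(T/k_*)=\cO(T/\ell^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}

Write $\beta_k=\E[\beta(S_k)]$. By Theorem \ref{lower}(iii), $\beta_k=\cO(T/\log(k+1))$. The schedule has four phases.

\emph{Phase 1.} Settle $n-k_*$ particles from $v$ by Lemma \ref{batches}, with $k_0=n$ and $k_j=\max\{k_*,\lceil\sqrt{k_{j-1}}\,\rceil\}$. Here $J=\cO(\log\ell)$, $s=\cO(T)$ and $\log(k_{j-1}/k_j)\le\log k_j$. So the expected duration is $\cO(T\log\ell)$. By Lemma \ref{abelian} the resulting vacant set has the law of $S_{k_*}$, and we give it that name.

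\emph{Phase 2.} The other $k_*$ particles walk simultaneously, and each becomes dormant when it first reaches $S_{k_*}$. By \eqref{dom} the expected duration is at most $T$.

\emph{Phase 3.} Settle all but the last of these particles by Lemma \ref{batches}, with $k_0=k_*$ and $k_j=\lfloor k_{j-1}^{1-1/\ell}\rfloor$, ending at $k_J=1$. Here $J=\cO(\ell^2)$ and $s=\max_{x\in S_{k_*}}s(x)$. By the strong Markov property at $\tau_{S_{k_*}}$, the sets $D_k$, averaged over the first two phases, have the laws of the $S_k$.

The first term in Lemma \ref{batches} has expectation $\cO(T)$ by Lemma \ref{warm}, and the last has expectation $\cO(T\log\ell)$. For the middle term, note that $k_j\ge\frac12x^{1-1/\ell}$ for all $x\in[k_j,k_{j-1}]$. Theorem \ref{lower}(iii) and the substitution $y=x^{1-1/\ell}$ give
\begin{align*}
\sum_{j=1}^J\beta_{k_j}\log\frac{k_{j-1}}{k_j}&\le\cO(T)+T\int_1^n\frac{dx}{x\log(1+\frac c2x^{1-1/\ell})}\\
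&\le\cO(T)+\frac T{1-1/\ell}\int_1^n\frac{dy}{y\log(1+\frac c2y)}=(\ell+\cO(1))\,T .
\end{align*}

\emph{Phase 4.} Settle the last particle. Its whole trajectory has the law of the last trajectory of Sequential-IDLA, so the expected duration is at most $T$.

Adding the four durations and applying Lemma \ref{abelian} proves the theorem. \qed

\section{Tori and Grids}\label{networks}

\begin{thm}\label{grid}
Let $G$ be the $N\times N$ grid or torus, with $n=N^2$. For every origin, $\E[\tau^v_{seq}]$ and $\E[\tau^v_{par}]$ are $\Theta(n\log^2n)$.
\end{thm}
\begin{proof}
On these graphs effective resistances are $\cO(\log n)$, so $t_{hit}=\cO(n\log n)$. By \cite[Theorems 3.1 and 4.1]{RSSS}, every graph has $T\le\E[\tau^v_{par}]=\cO(t_{hit}\log n)$. It remains to bound $T$ from below. We show that the last $m$ vacant vertices are close together.

Let $\mathcal Lf(x)=\sum_{y\sim x}(f(x)-f(y))$, and write vertices as $(y_1,y_2)\in\{1,\dots,N\}^2$. On the torus let $\psi$ be one of $\cos(2\pi y_i/N)$ and $\sin(2\pi y_i/N)$. On the grid let it be one of $\cos(\pi(y_i-\frac12)/N)$. In each case $\sum_x\psi(x)=0$ and $\mathcal L\psi=\omega\psi$ with $\omega=\cO(1/n)$.

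Put $f=H_{S_m}\psi$. The function $\mathcal Lf$ vanishes off $S_m$, and $f=\psi$ on $S_m$. Therefore
\[
\sum_{xy\in E}(f(x)-f(y))^2=\sum_xf(x)\mathcal Lf(x)=\sum_x\psi(x)\mathcal Lf(x)=\omega\sum_x\psi(x)f(x).
\]
Apply Corollary \ref{harmonic} with the function $(1+\psi)/2$ to the two diffuse measures $(1+\psi)/n$ and $1/n$, and subtract. This shows that the right side has expectation $\cO(\eps m)$. By the Dirichlet principle, $(f(x)-f(y))^2$ is at most $\mathcal R(x,y)$ times the left side. So
\[
\E\Big[\max_{x,y\in S_m}(\psi(x)-\psi(y))^2\Big]=\cO(\eps m\log n)=o(n^{-1/100}).
\]
With probability $1-o(1)$, each of our functions $\psi$ thus varies by at most $n^{-1/200}$ on $S_m$. Since $|\cos a-\cos b|=\Omega(|a-b|^2)$ on $[0,\pi]$, the diameter of $S_m$ is then at most $D=CNn^{-1/400}$, for an absolute constant $C$.

On this event pick $z\in S_m$ and let $g(x)=\log^+(\dist(x,z)/D)$. It vanishes on $S_m$, and has $\langle g,(I-P)g\rangle=\cO((\log n)/n)$ and $\|g\|^2=\Omega(\log^2n)$. By \eqref{var}, $\beta(S_m)=\Omega(n\log n)$. Theorem \ref{lower}(iii) gives $\E[\beta(S_m)]=\cO(T/\log n)$, so $T=\Omega(n\log^2n)$.
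\end{proof}

\section{Counterexamples}\label{counter}

\subsection{A Tree with Ratio $\log\log n$}

Recall that $\ell=\log\log n$, and set
\[
L=\lfloor\log n-2\ell\rfloor,\qquad j_0=\lceil\ell^2\rceil,\qquad R=L^5,\qquad p_j=\lfloor R/j\rfloor\quad(j_0\le j\le L).
\]
Take a path on $0,1,\dots,p_{j_0}$. Attach $\lceil e^j\rceil$ leaves to each $p_j$, and attach leaves to $0$ until there are $n$ vertices. Call this tree $G_n$. Its \emph{hubs} are $0$ and the $p_j$, and consecutive hubs are at distance at least $L^3-1$.

The \emph{position} of a vertex is the nearest vertex of the path. Since $R=o(e^{j_0})$, fewer than $e^{j+1}$ vertices have position at least $p_j$, and fewer than $e^{L+1}=\cO(n/\log^2n)$ have positive position.

\begin{thm}\label{tree}
The tree $G_n$ satisfies
\[
t_{seq}\le2nR\,(1+\cO(1/\ell)),\qquad t_{par}\ge2nR\,(\ell-2\log\ell-\cO(1)),\qquad t_{cov}=o(nR).
\]
In particular $t_{par}/t_{seq}\ge\ell-2\log\ell-\cO(1)$, and $t_{par}/(t_{seq}+t_{cov})\to\infty$.
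\end{thm}

We first need a lower bound on the parallel time.

\begin{lem}\label{parlower}
If $G$ is bipartite, then
\[
\E[\tau^v_{par}]\ge2d(v)\sum_{k=1}^{n-1}\frac{\E[\mathcal R(v,S_k)]}k-\cO(n\log n).
\]
\end{lem}
\begin{proof}
Drive both processes by the same stacks, and use the notation from the proof of Lemma \ref{abelian}. Let $N_k$ be the number of departures from $v$ made by sequential particle $k$. The electrical formula for the Green function \cite{LP} gives $\E[N_k\mid\F_k]=d(v)\mathcal R(v,S_k)$.

Say that a parallel round has \emph{type $k$} if the first entry it uses from the stack of $v$ is used by particle $k$ in the sequential process. Suppose this is entry $a+1$, and the round is $t+1$. Let $w$ count the sequential departures just before that entry is used. Then $w(v)=a$ and $\Phi(w)=w$ off $v$. As $u_s(v)\le a$ for $s\le t$, induction gives $u_t\le w$. So after $t$ parallel rounds, $v$ holds $I_{u_t}(v)-a\le I_w(v)-a=k+1$ particles. A round of type $k$ therefore uses at most $k$ entries at $v$.

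The $N_k$ entries of particle $k$ are consecutive. Those not used in rounds of type $k$ are all used in a single round, so there are at most $n$ of them. Hence at least $(N_k-n)/k$ rounds have type $k$. In a bipartite graph particles leave $v$ only in odd rounds, so $\tau^v_{par}\ge2\sum_k(N_k-n)/k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
\emph{Sequential time.} Let $m_k=\max\{\log k,j_0\}$. Every set of $k$ vertices contains a vertex $y$ with
\[
\dist(0,y)\le(1+\cO(1/j_0))\,R/m_k .
\]
If $k<e^{j_0+1}$, any vertex will do. Otherwise put $j=\min\{\lfloor\log k\rfloor-1,L\}$, and choose a vertex of position less than $p_j$.

The commute time identity gives $t_{hit}(0,y)\le2n\dist(0,y)$. Applied to the tree with the leaves of $0$ removed, it gives $t_{hit}(x,0)\le2e^{L+1}R$ for all $x$. So for some $\Lambda=2nR(1+\cO(1/j_0))$, and whatever the origin, $S_k$ contains a vertex $y$ with $\max_xt_{hit}(x,y)\le\Lambda/m_k$.

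Let $\tau$ be the hitting time of $y$. We use Kac's moment bound: from $\tau^i\le i!\sum_{0\le t_1\le\dots\le t_i}\one\{t_i<\tau\}$ and the Markov property, $\E[\tau^i]\le i!(\Lambda/m_k)^i$. Hence $\E[\exp((1-1/\ell)m_k\tau/\Lambda)]\le\ell$. Particle $k$ makes at most $\tau$ steps. So for $z\ge0$, Markov's inequality and a union bound give
\[
\Pb\big[\tau^v_{seq}>(1+3/\ell+z)\Lambda\big]\le\ell e^{-z}\sum_{k\ge1}e^{-(1+1/\ell)m_k}=\cO(\ell^2e^{-\ell}e^{-z}).
\]
Integrating over $z$ gives the bound on $t_{seq}$.

\emph{Parallel time.} Take $v=0$. By union and Chernoff bounds, the following holds with probability $1-\cO(1/n)$. For every hub $h\ne p_{j_0}$, the first $\lceil3d(h)\log n\rceil$ entries of its stack contain every neighbour of $h$, and contain $h+1$ at most $L^2$ times.

By the time the next hub after $h$ is occupied, more than $L^2$ particles have moved from $h$ to $h+1$. On the event above, all leaves of $h$ are then occupied. If $k\le e^j$ then $p_j\notin S_k$, since $p_j$ is filled before its leaves. So every vertex of $S_k$ has position at least $p_j$, and $\mathcal R(0,S_k)\ge p_j$. Therefore
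\[
\sum_k\frac{\mathcal R(0,S_k)}k\ge\sum_{j=j_0}^Lp_j\sum_{e^{j-1}<k\le e^j}\frac1k\ge R\,(\log L-\log j_0-\cO(1)).
\]
As $d(0)=n(1-\cO(\log^{-2}n))$, Lemma \ref{parlower} gives the bound on $t_{par}$.

\emph{Cover time.} First reach $0$, and then reach the hubs in order. At each hub, wait until all its leaves have been seen and the walk is back at the hub. The travelling takes expected time $\cO(nR/j_0)$. By the coupon collector bound and Wald's identity, each of the at most $L+1$ waits takes expected time $\cO(n\log n)$. The total is $o(nR)$.
\end{proof}

\subsection{Sublinear Dispersion from Every Origin}

\begin{pro}\label{sublinear}
There are connected $n$-vertex graphs with $t_{seq}=\cO(\sqrt n\log^2n)$.
\end{pro}
\begin{proof}
Let $b=\lfloor\sqrt n\rfloor$ and $D=\lfloor b/(50\log n)\rfloor$. Take two disjoint copies of $K_b$ and a vertex $h$. Join $h$ to $D$ vertices of each clique and to $n-2b-1$ leaves. There are $\cO(n)$ edges. Each clique vertex is joined to $h$ by $D$ edge-disjoint paths of length at most $2$. So by the commute time identity, each clique vertex is hit from any start in expected time $\cO(n/D)$.

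With probability $1-\cO(n^{-9})$, the first $\lceil10n\log n\rceil$ entries of the stack of $h$ contain every leaf, and fewer than $b$ of them lie in the cliques. Whatever the origin, one clique does not contain it, and filling that clique takes at least $b$ moves from $h$. On this event, then, $h$ and all leaves are occupied before that clique is full. So every nonempty $S_k$ contains a clique vertex.

Whenever $S_k$ contains a clique vertex, the length of walk $k$ has an exponential tail on the scale $n/D$. The maximum of these lengths has expectation $\cO((n/D)\log n)=\cO(\sqrt n\log^2n)$. The other walks contribute at most $n\cdot\cO(n^{-9})\cdot n^3$ in expectation.
\end{proof}

\section{Conclusions}

\subsection{Summary of Our Results}

Running IDLA in parallel multiplies the expected dispersion time by at most $(1+o(1))\log\log n$, and some trees attain this. The proof shows that the sequential time controls both the relaxation time and the time needed to hit the last vacant vertices from equilibrium. The same estimates give the order of the dispersion time on two-dimensional grids and tori.

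\subsection{Further Directions}

We have not optimised the implied constants, which are very large, and we have not determined the second-order term in Theorem \ref{main}.

\begin{pbl}
Is $\E[\tau^v_{par}]\le(\log\log n+\cO(1))\,\E[\tau^v_{seq}]$ for every graph and origin?
\end{pbl}

We used that $G$ is simple and unweighted in Theorem \ref{lower}(i), in Lemmas \ref{smooth} and \ref{cut}, and in the bound $t_{hit}\le n^3$.

\begin{pbl}
What is the worst-case ratio when the particles follow an arbitrary irreducible Markov chain on $n$ states?
\end{pbl}

\appendix
\section{Bounds for a Single Random Walk}\label{app}

The first lemma is a discrete-time variant of estimates of Aldous \& Brown \cite{AB}.

\begin{lem}\label{tails}
Let $\emptyset\ne S\ne V$, $\lambda=\lambda(S)$ and $t\ge0$.
\begin{enumerate}[(a)]
\item $(1-2\lambda\trel)(1-\lambda)^t\le Q_t(\pi,S)\le(1-\lambda)^t$. Hence $\Pb_\pi[\tau_S\le t]\le(t+2\trel)/\beta(S)$.
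\item $\pi\big(\{x:Q_t(x,S)<\frac12(1-\lambda)^t\}\big)\le16\lambda\trel$.
\end{enumerate}
\end{lem}
\begin{proof}
Read $P_S^0$ as multiplication by $\one_{V\setminus S}$, so that $Q_t(\cdot,S)=P_S^t\one$. The upper bound follows from $\|P_S\|=1-\lambda$. For the rest we may assume $(1-\lambda)^t>0$.

Let $f$ attain \eqref{var}, and put $g=\one-\pi(f)f$. The Poincar\'e inequality gives $\|g\|^2=1-\pi(f)^2\le\lambda\trel$. The operator $C=(1-\lambda)^{-t}P_S^t$ is a self-adjoint contraction fixing $f$. So $C\one-\one=Cg-g$, and this function is orthogonal to $f$. Thus $\langle\one,C\one-\one\rangle=\langle g,Cg-g\rangle\ge-2\lambda\trel$, which gives (a). Also $\|C\one-\one\|^2\le4\lambda\trel$, and Chebyshev's inequality gives (b).
\end{proof}

\begin{lem}\label{mixing}
For $x\in V$ and $s\ge1$, we have $\|\tilde P^s(x,\cdot)/\pi-1\|^2\le\beta(\{x\})\,s^{-1}e^{-s/(2\trel)}$.
\end{lem}
\begin{proof}
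Let $f_i$ be orthonormal eigenfunctions of $I-P$, and let $g=\sum_{i\ge2}f_i(x)f_i/\gamma_i$. The function $f=g(x)-g$ vanishes at $x$, and has $\langle f,(I-P)f\rangle=g(x)$ and $\|f\|^2\ge g(x)^2$. So $g(x)\le\beta(\{x\})$ by \eqref{var}. The squared norm in the statement equals $\sum_{i\ge2}f_i(x)^2(1-\gamma_i/2)^{2s}$. Finally $(1-\gamma_i/2)^{2s}\le e^{-s\gamma_i}\le(s\gamma_i)^{-1}e^{-s\gamma_2/2}$.
\end{proof}

\begin{lem}\label{smooth}
Let $\emptyset\ne B\subseteq V$. A walk from $\pi_B$ has a stopping time $\sigma_0\in\{0,1\}$ such that $\Pb[X_{\sigma_0}=y]\le2/\sqrt{\vol(B)}$ for all $y$.
\end{lem}
\begin{proof}
Let $\sigma_0=1$ if $d(X_0)>\sqrt{\vol(B)}$, and $\sigma_0=0$ otherwise. Stopping at time $0$ puts mass at most $1/\sqrt{\vol(B)}$ on $y$. At most $\sqrt{\vol(B)}$ vertices of $B$ have larger degree, and as $G$ is simple, each sends mass at most $1/\vol(B)$ to $y$.
\end{proof}

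The last lemma applies the level-set proof of Cheeger's inequality \cite{SJ} to several powers of $P$ at once.

\begin{lem}\label{cut}
Let $1\le s\le10^{-4}\trel$ be an integer. There is a partition $V=B_1\cup B_2$ with $\vol(B_i)\ge\sqrt s$ such that $p_i(t)=\Pb_{\pi_{B_i}}[X_t\notin B_i]$ satisfies
\[
p_i(1)+p_i(s)+\frac1s\sum_{t=1}^{2s}p_i(t)\le0.07\qquad(i=1,2).
\]
\end{lem}
\begin{proof}
Take an eigenfunction $f$ for $\gamma_2$ with $\pi(f>0)\le1/2$, and scale it so that $g=f^+$ has norm $1$. Then $Pg\ge(1-\gamma_2)g$, so $\langle g,(I-P^t)g\rangle\le t\gamma_2$. For $y>0$ let $B(y)=\{g^2>y\}$. We have $\int_0^\infty\pi(B(y))\,dy=1$, and by Cauchy--Schwarz,
\[
\int_0^\infty\Pb_\pi[X_0\in B(y),\,X_t\notin B(y)]\,dy=\tfrac12\E_\pi\big|g(X_0)^2-g(X_t)^2\big|\le\sqrt{2t\gamma_2}.
\]
So some nonempty $B_1=B(y)$ satisfies
\[
\sqrt s\,p_1(1)+p_1(s)+\frac1s\sum_{t=1}^{2s}p_1(t)\le(2\sqrt2+4)\sqrt{s\gamma_2}\le0.07 .
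\]
At least one edge leaves $B_1$, so $p_1(1)\ge1/\vol(B_1)$ and $\vol(B_1)\ge\sqrt s$. Its complement $B_2$ has $\pi(B_2)\ge\pi(B_1)$ and $\pi(B_2)p_2(t)=\pi(B_1)p_1(t)$, so it satisfies the same bounds.
\end{proof}

\end{document}
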